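# A short proof of the Chandler–Sin–Xiang theorems on symplectic polar spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For odd $q=p^t$, Chandler, Sin and Xiang determined the structure of a family of $\mathrm{Sp}(2m,q)$-modules of functions on $\mathbb F_q^{2m}$. They deduced the $p$-ranks of the point–flat incidence matrices of the symplectic polar space, including that of the quadrangle $W(3,q)$. We give a short, self-contained proof of both the structure theorem and the rank formulas. It is an induction driven by one explicit group algebra element, which performs a carry in base $p$. The same induction gives the Sastry–Sin formula for $W(3,2^t)$.

## 1. Introduction

Let $k=\mathbb F_q$ with $q=p^t$, $t\ge1$. Let $V=k^{2m}$, $m\ge2$, have coordinates $x_1,\dots,x_m,y_1,\dots,y_m$ and the form
$$\langle u,v\rangle=\sum_i\big(x_i(u)y_i(v)-y_i(u)x_i(v)\big).$$
The group $G=\mathrm{Sp}(V)$ acts by substitution on the space $k[V]$ of functions $V\to k$. It also acts on the truncated polynomial ring
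$$T=k[x_1,\dots,y_m]/(x_1^p,\dots,y_m^p)=\bigoplus_{\lambda=0}^{N}T_\lambda,\qquad N=2m(p-1).$$
Here $\dim T_\lambda$ is the coefficient of $z^\lambda$ in $(1+z+\dots+z^{p-1})^{2m}$, and $T_\lambda=0$ for $\lambda\notin[0,N]$. "Submodule" always means $kG$-submodule.

For $1\le c\le 2m-1$, let $\mathcal L_c$ be the set of subspaces $L$ of codimension $c$ such that $L$ or $L^\perp$ is totally isotropic.

**Theorem A.** *Let $p$ be odd. Let $B$ be the $c\times c$ matrix with entries $B_{ab}=\dim T_{pb-a}$ for $1\le a,b\le c$, except that $B_{mm}=\frac12(\dim T_{N/2}+p^m)$ when $c=m$. The incidence matrix between $\mathcal L_c$ and the points of $\mathrm{PG}(2m-1,q)$ has $p$-rank $1+\operatorname{tr}B^t$. In particular, the point–line incidence matrix of $W(3,p^t)$ has $p$-rank*
$$1+\alpha_+^t+\alpha_-^t,\qquad \alpha_\pm=\frac{p(p+1)^2}{4}\pm\frac{p(p+1)(p-1)}{12}\sqrt{17}.\tag{1}$$

Theorem A follows from a structure theorem for submodules of $k[V]$, stated as Theorem B in Section 2.

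**Previous results.** Theorems A and B are due to Chandler, Sin and Xiang [2, Theorems 1.1, 5.8, 6.1 and Corollaries 5.10, 6.3]. Prime fields had been treated by de Caen and Moorhouse [4] for $W(3,p)$, and by Sin [9] for all $m$. Sastry and Sin [8] proved (1) for $p=2$. The $2$-ranks for all $m$ are in [3], where it is noted that (1) had no proof covering both even and odd $q$.

The only earlier proof I know for general odd $q$ is that of [2]. It relies on three substantial results: the Bardoe–Sin classification of $\mathrm{GL}(V)$-submodules of $k[V]$ [1], the decomposition of $T$ under $G$ [7, 10], and Steinberg's tensor product theorem. It then develops tensor factorizations of subquotients, a recursively defined family of digit projectors, a multiplicity-freeness lemma and a non-splitting lemma. The case $t=1$ is referred to [9].

**What is new.** The contribution is the proof. It covers all $t\ge1$ and quotes none of the results just listed. Beyond elementary algebra and Lucas's congruence, it uses only that transvections generate $G$, Witt's theorem, and the number of totally isotropic subspaces. There are three simplifications.

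1. One explicit operator lowers the type of *every* monomial it does not kill (Lemma 5). Lower terms therefore cannot interfere, and no projectors are needed.
2. The modules attached to the digits are allowed to be reducible. The statement then reproduces itself under induction, with no discussion of multiplicities or extensions.
3. The required irreducibility statements follow from one quadratic identity (Proposition 4).

Section 6 shows that the same induction proves (1) for $p=2$.

**Borrowed ideas.** Types come from [5, 1], and rewriting by carries appears in [3, §4.1]. Extracting coefficients from transvections, using them to force a carry, and the choice of test monomials in Lemma 6 are adapted from [2]. The involution $\tau$ is, up to sign, Lahtonen's [7]. The proof of Proposition 4 adapts Howe's Weyl algebra argument [6], for the dual pair $(\mathrm{Sp}_{2m},\mathrm O_2)$, to characteristic $p$.

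The prime $p$ is arbitrary unless stated otherwise.

## 2. Digits and carries

Identify $T$, as a vector space, with the polynomials whose exponents are all less than $p$. Write $\bar f\in T$ for the image of a polynomial $f$.

In a product $f_0f_1^p\cdots f_{t-1}^{p^{t-1}}$ we call $f_j$ the $j$th *digit*. Digit indices are read modulo $t$. For subspaces $X_j\subseteq T$, let $[X_0,\dots,X_{t-1}]\subseteq k[V]$ be the span of these products with $f_j\in X_j$. The monomials with exponents at most $q-1$ form a basis of $k[V]$. Expanding their exponents in base $p$ shows that
$$\dim[X_0,\dots,X_{t-1}]=\prod_j\dim X_j,$$
and that $k[V]$ is the direct sum of the spaces $[T_{\lambda_0},\dots,T_{\lambda_{t-1}}]$.

Fix $d$ with $0\le d\le q-2$, and let $d_j$ be its base $p$ digits. For $s\in\mathbb Z^t$ put $|s|=\sum_j s_j$ and
$$\lambda_j(s)=ps_{j+1}-s_j+d_j .$$
Then
$$\sum_j\lambda_j(s)=(p-1)|s|+\sum_jd_j,\qquad (q-1)s_i=\sum_{j=0}^{t-1}p^j\big(\lambda_{i+j}(s)-d_{i+j}\big).\tag{2}$$
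A product has *type* $s$ if its $j$th digit is homogeneous of degree $\lambda_j(s)$ for every $j$.

Let $\mathcal H$ be the finite set of $s$ for which $\lambda(s)\in[0,N]^t$ and $\lambda(s)$ is neither $(0,\dots,0)$ nor $(N,\dots,N)$. Order $\mathbb Z^t$ componentwise, and let $e_j$ be its standard basis vectors. Put
$$R_s=[T_{\lambda_0(s)},\dots,T_{\lambda_{t-1}(s)}]\quad(s\in\mathcal H),\qquad R_s=0\quad(s\notin\mathcal H),$$
and write $R_{\le s}=\bigoplus_{r\le s}R_r$ and $R_{<s}=\bigoplus_{r<s}R_r$.

Let $s\in\mathcal H$, and let $U=(U_j)$ be a tuple of nonzero submodules $U_j\subseteq T_{\lambda_j(s)}$. For $r\le s$, call $j$ *frozen at $r$* if $r_j=s_j$ and $r_{j+1}=s_{j+1}$. Set $U_j(r)=U_j$ if $j$ is frozen at $r$, and $U_j(r)=T_{\lambda_j(r)}$ otherwise. Define
$$Y(s,U)=\bigoplus_{r\in\mathcal H,\ r\le s}[U_0(r),\dots,U_{t-1}(r)].\tag{3}$$

**Theorem B.** *Let $p$ be odd. Then $Y=Y(s,U)$ is a submodule of $k[V]$, and $\operatorname{rad}^iY$ is the sum of the terms of (3) with $|s|-|r|\ge i$. If every $U_j$ is simple, then $Y\cap R_{<s}$ is the unique maximal submodule of $Y$, so every element of $Y$ outside it generates $Y$.*

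We shall see that $T_\lambda$ is simple, except that $T_{N/2}=T^+\oplus T^-$. Choosing simple $U_j$ thus means choosing a sign at each $j$ with $\lambda_j(s)=N/2$. If $\epsilon$ is the set of indices with sign $+$, then (3) is the module $Y(\mathbf s,\epsilon)[d]$ of [2], written $Y(\mathbf s,\epsilon)$ there when $d=0$.

**Lemma 1.** *Let $r\in\mathbb Z^t$ with $r\le s$, and suppose the $\lambda_j(r)$ are nonnegative and not all zero. Let $f_j$ be a homogeneous polynomial of degree $\lambda_j(r)$, with unrestricted exponents. Then*
$$\prod_j\bar f_j^{\,p^j}\in R_r,\qquad \prod_jf_j^{p^j}-\prod_j\bar f_j^{\,p^j}\in R_{<r}.$$
*If $\bar f_j\in U_j$ for every $j$ frozen at $r$, then $\prod_jf_j^{p^j}\in Y(s,U)$.*

*Proof.* The product $\prod\bar f_j^{\,p^j}$ is zero if some $\lambda_j(r)>N$. Otherwise $r\in\mathcal H$, because $\sum\lambda_j(r)\le\sum\lambda_j(s)<tN$ by (2). This product then lies in $R_r$, and under the last hypothesis it lies in the $r$-term of (3).

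We handle the difference by induction on $\sum\lambda_j(r)$. Replace the $f_j$ by the $\bar f_j$ one at a time. Each replacement changes the product by a sum of products in which digit $j$ has the form $z^ph$, with $z$ a coordinate.

In such a product, *carry*: delete $z^p$ from digit $j$, and multiply digit $j+1$ by $z$. The function is unchanged, even for $j=t-1$, since $z^q=z$. The type becomes $r-e_{j+1}$, and the sum of the degrees drops by $p-1$ but stays positive. Only digits $j$ and $j+1$ change, and neither index is frozen at $r-e_{j+1}$. No index becomes newly frozen. So the induction hypothesis applies to each of these products. ∎

Since $g\prod f_j^{p^j}=\prod(gf_j)^{p^j}$ for $g\in G$, Lemma 1 shows that $Y(s,U)$, $R_{\le s}$ and $R_{<s}$ are submodules. It also shows that
$$L_s:=R_{\le s}/R_{<s}=T_{\lambda_0(s)}\otimes\dots\otimes T_{\lambda_{t-1}(s)},$$
with $G$ acting on all factors simultaneously. These tensor products are twisted: a scalar $\mu$ in factor $j$ comes out as $\mu^{p^j}$. Let $\pi_s:R_{\le s}\to L_s$ be the quotient map, so that $\pi_sY(s,U)=\bigotimes_jU_j$.

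Call $j$ *movable at $s$* if $\lambda_j(s)\ge p$ and $\lambda_{j+1}(s)<N$. In that case $s-e_{j+1}\in\mathcal H$.

**Lemma 2.** *If $r<s$ in $\mathcal H$, then $r\le s-e_{j+1}$ for some $j$ movable at $s$.*

*Proof.* Put $\delta=s-r$, so that $\lambda_j(s)-\lambda_j(r)=p\delta_{j+1}-\delta_j$.

First, some $j$ has $\delta_{j+1}>0$ and $\lambda_j(s)\ge p$. Otherwise $\delta_{j+1}>0$ would always imply $\lambda_j(s)\le p-1$, and hence $\delta_j>0$. Going round the cycle, we would get $\delta_j\ge1$ and $\lambda_j(s)\le p-1$ for all $j$. Then $\sum\lambda_j(r)\le0$ by (2), contradicting $r\in\mathcal H$.

If such a $j$ has $\lambda_{j+1}(s)=N$, then $p\delta_{j+2}\ge\delta_{j+1}>0$, so $j+1$ has the same two properties. Not every $\lambda_i(s)$ equals $N$, so by advancing we reach a movable $j$ with $\delta_{j+1}>0$. ∎

## 3. The action on the digits

Inverting a Vandermonde matrix gives the following principle.

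> **(C)** If elements $g_\mu\in G$, indexed by $\mu\in k$, act on a module as $\sum_{n=0}^{q-1}\mu^n\varphi_n$, then each $\varphi_n$ is induced by an element of $kG$.

For $v\in V$, let $\ell_v$ denote the linear form $\langle v,\cdot\rangle$, and also multiplication by it on $T$. Let $\partial_v$ be differentiation in the direction $v$ on $T$. The commutator $[\partial_v,\ell_w]$ is the scalar $\langle w,v\rangle$. Put
$$D_v=\ell_v\partial_v=\partial_v\ell_v,$$
and let $\mathcal A\subseteq\operatorname{End}T$ be the algebra generated by $1$ and the $D_v$.

**Lemma 3.** *The image of $kG$ in $\operatorname{End}T$ is $\mathcal A$. The action of any element of $\mathcal A$ on a single tensor factor of $L_s$ is induced by an element of $kG$. Consequently, if subspaces $X_j$ generate the modules $U_j$, then $\bigotimes X_j$ generates $\bigotimes U_j$.*

*Proof.* Since $\ell_v^p=0$ in $T$, Taylor's formula shows that substitution of the transvection $u\mapsto u+\mu\langle v,u\rangle v$ acts on $T$ as $\sum_{a<p}\mu^aD_v^a/a!$. Transvections generate $G$, so (C) gives the first assertion.

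On $L_s$ the same substitution acts as
$$\sum_{0\le a_0,\dots,a_{t-1}<p}\mu^{a_0+a_1p+\dots+a_{t-1}p^{t-1}}\bigotimes_j\frac{D_v^{a_j}}{a_j!}.$$
The coefficient of $\mu^{p^j}$ is $D_v$ acting on factor $j$ alone. Apply (C) again. ∎

For the rest of this section let $p$ be odd. Define a linear map $\tau:T\to T$ by
$$\tau\Big(\prod_ix_i^{a_i}y_i^{b_i}\Big)=\prod_i(-1)^{b_i+1}a_i!\,b_i!\;x_i^{p-1-b_i}y_i^{p-1-a_i}.$$
It maps $T_\lambda$ to $T_{N-\lambda}$. The congruence $a!\,(p-1-a)!\equiv(-1)^{a+1}\pmod p$ gives $\tau^2=1$. Evaluating on a monomial gives $\tau y_i=\frac{\partial}{\partial x_i}\tau$ and $\tau x_i=-\frac{\partial}{\partial y_i}\tau$. Thus *conjugation by $\tau$ interchanges $\ell_v$ and $\partial_v$*.

Let $T^\pm$ be the $\pm1$-eigenspaces of $\tau$ on $T_{N/2}$. The map $\tau$ fixes the $p^m$ monomials with $a_i+b_i=p-1$ for all $i$. It pairs off the other monomials, up to scalars. Hence
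$$\dim T^\pm=\tfrac12\big(\dim T_{N/2}\pm p^m\big).\tag{4}$$

**Proposition 4.** *For odd $p$, the algebra $\mathcal A$ consists of all degree-preserving linear maps $T\to T$ that commute with $\tau$.*

*Proof.* Each $D_v$ preserves degrees and commutes with $\tau$. For the converse, let $W_n$ be the span of the products of $i$ operators $\ell_v$ and $i$ operators $\partial_w$, with arbitrary vectors and in any order, for $i\le n$. Commutators are scalars, so such a product may be reordered freely modulo $W_{n-1}$.

In multi-index notation, the $(\dim T)^2$ operators $z^a\partial^b$ with all exponents less than $p$ are linearly independent: apply a supposed relation to $z^b$, with $b$ minimal among those occurring. They therefore form a basis of $\operatorname{End}T$, and every degree-preserving map lies in some $W_n$.

We show by induction on $n$ that if $\varphi\in W_n$ commutes with $\tau$, then $\varphi\in\mathcal A$. This is clear for $W_0=k$. Put
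$$S_{vw}=\ell_v\partial_w+\partial_v\ell_w,\qquad A_{vw}=\ell_v\partial_w-\partial_v\ell_w .$$
Then $S_{vw}\in\mathcal A$, since it differs from $D_{v+w}-D_v-D_w$ by a scalar. Conjugation by $\tau$ fixes $S_{vw}$ and negates $A_{vw}$.

Since $2\ell_v\partial_w=S_{vw}+A_{vw}$, the space $W_n$ is spanned by products of at most $n$ operators $S$ or $A$. So $\varphi=\frac12(\varphi+\tau\varphi\tau)$ is a combination of such products with an even number of factors $A$. When the $\ell$'s and $\partial$'s are treated as commuting variables, expansion gives
$$A_{vw}A_{v'w'}=S_{vw'}S_{wv'}-S_{vv'}S_{ww'} .$$
Modulo $W_{n-1}$ we can therefore remove the factors $A$ in pairs. Thus $\varphi=\varphi_1+\varphi_2$ with $\varphi_1\in\mathcal A$ and $\varphi_2\in W_{n-1}$. As $\varphi_2$ also commutes with $\tau$, it lies in $\mathcal A$ by induction. ∎

If $\lambda\ne N/2$, any $\varphi\in\operatorname{End}T_\lambda$ extends to an element of $\mathcal A$: use $\tau\varphi\tau$ on $T_{N-\lambda}$ and zero in the other degrees. Hence
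$$\mathcal A|_{T_\lambda}=\operatorname{End}T_\lambda\quad(\lambda\ne N/2),\qquad \mathcal A|_{T_{N/2}}=\operatorname{End}T^+\oplus\operatorname{End}T^-.\tag{5}$$
So $T_\lambda$ is simple for $\lambda\ne N/2$, and the only nonzero proper submodules of $T_{N/2}$ are $T^\pm$. By (5) and Lemma 3, if every $U_j$ is simple, then $kG$ induces every endomorphism of $\bigotimes U_j$, which is therefore simple. In general $\bigotimes U_j$ is a direct sum of such modules, so it is semisimple.

## 4. The carry operator and the proof of Theorem B

Write $x=x_1$ and $y=y_1$, and let $w$ denote a monomial in the other coordinates. Define a linear map $\beta:T\to T$ that kills $x^ay^bw$ unless $a=p-1$ and $b\ge1$, in which case
$$\beta(x^{p-1}y^bw)=\begin{cases}b\,y^{b-1}w,&t\ge2,\\ (b+1)\,y^bw,&t=1.\end{cases}$$

**Lemma 5.** *Let $j$ be movable at $s$, and put $s'=s-e_{j+1}$. There is $\Theta\in kG$ with $\Theta R_{\le s}\subseteq R_{\le s'}$ and $\Theta R_{<s}\subseteq R_{<s'}$ that induces the following map $L_s\to L_{s'}$. For $t\ge2$ it is $\beta$ on factor $j$, multiplication by $y$ on factor $j+1$, and the identity on the other factors. For $t=1$ it is $\beta$.*

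*Proof.* Apply (C) to the substitutions $x\mapsto x+\mu y$ and $y\mapsto y+\mu x$ on $k[V]$. We obtain $E_n,F_n\in kG$, for $0\le n<q$, such that for $0\le a,b<q$
$$E_n(x^ay^bw)=\binom an x^{a-n}y^{b+n}w,\qquad F_n(x^ay^bw)=\binom bn x^{a+n}y^{b-n}w .$$
Take $n=p^j$ and
$$\boxed{\ \Theta=(1+E_nF_n)\,E_{(p-1)n}.\ }$$

Let $u=x^ay^bw$ be a basis monomial in $R_r$, with $r\le s$. Write $a_i,b_i$ for the base $p$ digits of $a,b$. By Lucas's congruence, $E_{(p-1)n}u=0$ unless $a_j=p-1$. If $a_j=p-1$, then
$$E_{(p-1)n}u=u':=x^{a'}y^{b'}w,$$
where $a'=a-(p-1)n$, and $b'\in[0,q-1]$ is defined by $y^{b'}=y^{b+(p-1)n}$ in $k[V]$. Since $a'_j=0$, we have $a'+n<q$, and Lucas's congruence gives $E_nF_nu'=b'_ju'$. Therefore
$$\Theta u=(1+b'_j)\,u'.$$

If $b_j=0$, then $b'_j=p-1$ and $\Theta u=0$. If $b_j\ge1$, then $y^{b_j+p-1}$ is divisible by $y^p$ and we can carry. In this case $u'$ is obtained from $u$ by replacing $x^{p-1}y^{b_j}$ by $y^{b_j-1}$ in digit $j$, and then multiplying digit $j+1$ by $y$. This is a product of type $r-e_{j+1}$. By Lemma 1, $\Theta u\in R_{\le r-e_{j+1}}$ in every case, which proves both inclusions.

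It remains to compute $\pi_{s'}\Theta u$ when $r=s$, $a_j=p-1$ and $b_j\ge1$. If $t=1$, then $b'=b$, as required. Let $t\ge2$. If $b_{j+1}<p-1$, then $1+b'_j=b_j$, as required. If $b_{j+1}=p-1$, then multiplication by $y$ kills digit $j+1$ in $T$, and $\pi_{s'}u'=0$ by Lemma 1. ∎

**Lemma 6.** *Let $p$ be odd, and let $X$ be a nonzero submodule of $T_\lambda$.*

(a) *If $\lambda<N$, then $yX$ generates $T_{\lambda+1}$.*

(b) *Let $\lambda\ge p$. If $t\ge2$, then $\beta X$ generates $T_{\lambda-p}$. If $t=1$ and $\lambda<N$, then $\beta X$ generates $T_{\lambda-p+1}$.*

*Proof.* We use two consequences of (5).

- A monomial $y^ew$ with $e\le p-2$ is not an eigenvector of $\tau$, so it generates its whole homogeneous component.
- For any $u\in T_\lambda$, the module $X$ contains one of $u$, $u+\tau u$, $u-\tau u$. So if a linear map $\varphi$ kills $\tau u$, then $\varphi u\in\varphi X$.

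(a) If $\lambda>N/2$, then $X=T_\lambda$, the target is simple, and $yX\ne0$. If $\lambda\le N/2$, there is a monomial $w\in T_\lambda$ free of $x$ and $y$, because $m\ge2$. Then $y\,\tau w=0$, so $yX$ contains the generator $yw$.

(b) Choose $u=x^{p-1}y^bw\in T_\lambda$ with $1\le b\le p-1$, and with $b\le p-2$ if $t=1$. This is possible because $\deg w$ can be any integer from $0$ to $N-2(p-1)$. The exponent of $x$ in $\tau u$ is $p-1-b<p-1$, so $\beta\tau u=0$. Thus $\beta X$ contains $\beta u$, a nonzero multiple of some $y^ew$ with $e\le p-2$. ∎

**Proof of Theorem B.** We already know that $Y=Y(s,U)$ is a submodule. We prove the following by induction on $s\in\mathcal H$, for all $U$ at once:

> $(*)$ If $M\subseteq Y(s,U)$ is a submodule with $\pi_sM=\bigotimes_iU_i$, then $M=Y(s,U)$.

Let $j$ be movable at $s$. Put $s'=s-e_{j+1}$ and $U'_i=U_i(s')$. Thus $U'_i=T_{\lambda_i(s')}$ for $i\in\{j,j+1\}$, and $U'_i=U_i$ otherwise. Directly from (3),
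$$Y\cap R_{\le s'}=Y(s',U').$$

By Lemma 5, the submodule $M'=M\cap R_{\le s'}$ of $Y(s',U')$ contains $\Theta M$. The space $\pi_{s'}\Theta M$ is obtained from $\bigotimes U_i$ by replacing $U_j$ by $\beta U_j$ and, if $t\ge2$, replacing $U_{j+1}$ by $yU_{j+1}$. By Lemmas 6 and 3, it generates $\bigotimes U'_i$. Hence $\pi_{s'}M'=\bigotimes U'_i$, and induction gives $M'=Y(s',U')$.

By Lemma 2,
$$Y\cap R_{<s}=\sum_{j\text{ movable}}Y\big(s-e_{j+1},\,U(s-e_{j+1})\big),\tag{6}$$
the sum being empty when $s$ is minimal. So $M$ contains the kernel of $\pi_s|_Y$, and $M=Y$. This proves $(*)$.

By $(*)$, every maximal submodule of $Y$ contains $Y\cap R_{<s}$. The quotient $\bigotimes U_i$ is semisimple, so $\operatorname{rad}Y=Y\cap R_{<s}$. If all $U_i$ are simple, so is the quotient, and the radical is the unique maximal submodule.

Finally, the radical of a sum of submodules is the sum of their radicals, since $\operatorname{rad}M=(\operatorname{rad}kG)M$. The formula for $\operatorname{rad}^iY$ now follows from (6) and Lemma 2 by induction on $i$. ∎

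## 5. Proof of Theorem A

Let $z_1,\dots,z_c$ be the first $c$ of the coordinates $x_1,\dots,x_m,y_1,\dots,y_m$. Their common kernel belongs to $\mathcal L_c$, and its characteristic function is
$$\chi=\prod_{i=1}^c\big(1-z_i^{q-1}\big).$$
Take $d=0$ and $s=(c,\dots,c)$. Let every $U_j$ be the submodule of $T$ generated by $(z_1\cdots z_c)^{p-1}$. By (5) this is $T^+$ if $c=m$, and $T_{c(p-1)}$ otherwise. Put $Y=Y(s,U)$.

The monomials of $\chi-1$ have types $(i,\dots,i)$ with $1\le i\le c$, and no index is frozen when $i<c$. So $\chi-1\in Y$. Moreover,
$$\pi_s(\chi-1)=\pm\bigotimes_j(z_1\cdots z_c)^{p-1}$$
generates $\bigotimes U_j$ by Lemma 3. By $(*)$,
$$kG(\chi-1)=Y.\tag{7}$$

Functions in $k1\oplus Y$ are invariant under nonzero scalars, so they define functions on projective points. This passage is injective. Indeed, a nonzero function supported at the origin involves the monomial $\prod_i(x_iy_i)^{q-1}$, which does not occur in $k1\oplus Y$.

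By Witt's theorem, the row space of the incidence matrix over $k$ is the image of $kG\chi$. It contains the constant functions, as we now check. The number of totally isotropic $i$-spaces is
$$\prod_{h=0}^{i-1}\frac{q^{2m-2h}-1}{q^{h+1}-1}\equiv1\pmod p.$$
The number of points in any nonzero subspace is also $1$ modulo $p$. By double counting, so is the number of members of $\mathcal L_c$ through a point. Hence the rows sum to $1$.

By (7), the row space is therefore $k1\oplus Y$. By (2), the types $r\le s$ in $\mathcal H$ are exactly the $r\in\{1,\dots,c\}^t$ with $0\le pr_{j+1}-r_j\le N$ for all $j$. An index $j$ is frozen exactly when $r_j=r_{j+1}=c$. So (3) and (4) give
$$\dim Y=\sum_{r\in\{1,\dots,c\}^t}\ \prod_jB_{r_jr_{j+1}}=\operatorname{tr}B^t .$$
Rank is unchanged by field extension, so the $p$-rank is $1+\operatorname{tr}B^t$.

For $m=c=2$, counting monomials gives
$$B_{11}=\binom{p+2}3,\qquad B_{12}=\binom{2p+2}3-4\binom{p+2}3,$$
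$$B_{21}=\binom{p+1}3,\qquad B_{22}=\frac12\left[\binom{2p+1}3-4\binom{p+1}3+p^2\right].$$
That is,
$$B=\frac{p(p+1)}6\begin{pmatrix}p+2&4(p-1)\\ p-1&2p+1\end{pmatrix}.\tag{8}$$
The matrix in parentheses has eigenvalues $\frac12\big(3(p+1)\pm(p-1)\sqrt{17}\big)$. This gives (1). ∎

## 6. The quadrangle in characteristic two

**Theorem C** (Sastry–Sin [8]). *Formula (1) also holds for $p=2$.*

*Proof.* Take $p=m=c=2$ and $d=0$, so that $T$ is an exterior algebra. Now let $T^+$ denote the submodule generated by $x_1x_2$. It is spanned by the products $\ell_v\ell_w$ with $\langle v,w\rangle=0$. It therefore lies in the kernel of the nonzero functional $\ell_v\ell_w\mapsto\langle v,w\rangle$ on the six-dimensional space $T_2$. It contains
$$x_1x_2,\quad x_1y_2,\quad y_1x_2,\quad y_1y_2,\quad (x_1+y_2)(x_2+y_1).$$
So $\dim T^+=5$ and $x_1y_1+x_2y_2\in T^+$.

Let $t\ge2$. The proof of $(*)$ used that $p$ is odd only through Lemma 6. Start the induction from $s=(2,\dots,2)$ with all $U_j=T^+$. In every pair $(s,U)$ that arises,
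$$U_j=T_1,\ T_3,\ T_0,\ T^+\quad\text{according as}\quad(s_j,s_{j+1})=(1,1),\ (1,2),\ (2,1),\ (2,2).$$
A movable $j$ has $s_{j+1}=2$. So the conclusion of Lemma 6 is needed only for
$$\beta:T_3\to T_1,\qquad\beta:T^+\to T_0,\qquad y:T_0\to T_1,\qquad y:T^+\to T_3 .$$
These maps are nonzero on $x_1y_1x_2$, $\,x_1y_1+x_2y_2$, $\,1$ and $x_1x_2$ respectively. Their targets are simple, since $T_0=k$, the group $G$ is transitive on $T_1\setminus\{0\}$, and multiplication pairs $T_3$ perfectly with $T_1$. So each image generates its target, and $(*)$ and (7) hold.

For $t=1$ we check (7) directly. Here $Y=T_1\oplus T^+$ as a vector space, and $kG(\chi-1)$ maps onto $T^+$. Sum $\chi_L-1$ over the three totally isotropic lines $L$ through a point, where $\chi_L$ is the characteristic function of $L$. The result is the characteristic function of the polar plane minus $1$, which is a nonzero linear form. So $kG(\chi-1)$ contains $T_1$ and equals $Y$.

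The argument following (7) now gives rank $1+\operatorname{tr}B^t$, where
$$B=\begin{pmatrix}\dim T_1&\dim T_3\\ \dim T_0&\dim T^+\end{pmatrix}=\begin{pmatrix}4&4\\1&5\end{pmatrix}.$$
This is (8) at $p=2$. ∎
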